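\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title[The range of validity of operator model theory]{Free biholomorphic functions and the range of validity of operator model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

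\begin{abstract}
Let $f$ be an $n$-tuple of noncommutative formal power series with $f(0)=0$ and $\det J_f(0)\neq 0$, whose inverse $g$ is bounded on the open unit ball of $B(\cH)^n$. Popescu obtained an operator model for the domain
$$\BB_f(\cH)=\{T\in B(\cH)^n:\ \|f(T)\|\le 1,\ g(f(T))=T\}$$
under a convergence hypothesis, the model property. We replace this hypothesis by a necessary and sufficient condition. We then show that every $f$ has a critical radius $\tau(f)$: the model and dilation theorems hold on the domain $\{\|f\|\le r\}$ when $r<\tau(f)$, and the model theorem fails, however $f$ is evaluated, when $r>\tau(f)$.

With no further hypothesis, the theory holds for all
$$r\le \kappa-\sqrt{\kappa^2-1},\qquad \kappa:=\|g\|_\infty\|J_f(0)\|,$$
and this bound is optimal for every $n$ and every $\kappa>1$. For injective $g$ we describe $\tau(f)$ by means of polynomial homotopies. It reaches the radius of injectivity for starlike, spirallike, and quadratic maps. On the other hand, for each $n\ge 2$ there is an entire $g$, injective on all of $B(\cH)^n$, for which the model theorem fails.
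\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Evaluations of formal power series and the model theorem
\item[2.] Dilation theory and the model radius
\item[3.] The optimal lower bound for the model radius
\item[4.] Free biholomorphic functions and polynomial homotopies
\item[5.] Free biholomorphic functions for which the model theorem fails
\end{enumerate}
\quad References
}

\section*{Introduction}

The theory of Sz.-Nagy and Foia\c s \cite{SzF} studies Hilbert space contractions through one universal operator, the unilateral shift. Frazho \cite{Fr}, Bunce \cite{Bu}, and Popescu \cite{Po-iso} found that the creation operators on the full Fock space play the same role for row contractions. In \cite{Po-bi}, Popescu set out to carry this theory from the unit ball of $B(\cH)^n$ to its images under large classes of free holomorphic maps.

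Let $f=(f_1,\ldots,f_n)$ be a tuple of formal power series with $f(0)=0$ and $\det J_f(0)\ne0$, and suppose that its inverse $g$ is bounded on the unit ball. Let $\HH^2(f)$ be the Hilbert space in which the products $f_\alpha$ form an orthonormal basis, and let $M_Z$ and $M_f$ be the tuples of left multiplications by the $Z_i$ and the $f_i$. Popescu's model theorem \cite[Theorem 4.1]{Po-bi} says that the pure elements of the domain $\BB_f$ are exactly the compressions of multiples of $M_Z$ to co-invariant subspaces. It assumes the {\it model property}, which requires the series $f(M_Z)$ to converge to $M_f$, strongly or in the sense of Abel. The existence of dilations for arbitrary elements of $\BB_f$, and the description of $\BB_f$ by von Neumann inequalities \cite[Theorems 4.7 and 4.8]{Po-bi}, require in addition norm convergence, and the model property of $tf$ for all $t<1$ near $1$.

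The sequel \cite{Po-bi2} treats completely non-coisometric tuples and varieties, again under the model property or stronger hypotheses. The free Oka--Weil theorem of Agler and McCarthy \cite{AM} is related, but it assumes polynomial convexity, which here is the property in question. Our purpose is to determine how far the model theory extends.

In Section 1, we allow any rule for evaluating $f$ which respects intertwining operators and is correct on nilpotent tuples. We show that the model theorem holds for some such rule if and only if $M_Z$ generates the same $w^*$-closed algebra as $M_f$. The Beurling and commutant lifting theorems then hold as well. For $n=1$, the link between $w^*$-generators and invariant subspaces is due to Sarason \cite{Sa}.

In Section 2, we introduce the {\it model radius}
$$\tau(f):=\sup\{r\in(0,r(g)):\ \text{the polynomials are dense in }\HH^2(f/r)\},$$
where $r(g)$ is the radius of convergence of $g$. For $r<\tau(f)$, the conclusions of \cite[Theorems 4.1, 4.7, and 4.8]{Po-bi} hold on $\BB_{f/r}=\{\|f\|\le r\}$. For $r>\tau(f)$, the model theorem fails for every evaluation.

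In Section 3, we prove our main unconditional result. {\it For every $f$ as above, all these conclusions hold on $\BB_{f/r}$ whenever
$$0<r\le\kappa-\sqrt{\kappa^2-1},\qquad \kappa:=\|g\|_\infty\|J_f(0)\|,$$
and for every $n$ and every $\kappa>1$ no larger radius has this property.} The corresponding statement in \cite[Proposition 4.6]{Po-bi} requires the domain to lie inside the ball of convergence of $f$. We show that the model property can fail within the optimal range. The constant is Landau's radius of univalence for bounded functions on the disc \cite{La}. In one variable univalence gives polynomial approximation, by Runge's theorem. In several free variables it does not, and we argue instead with a Schwarz--Pick estimate for the corners of an operator tuple.

In Section 4, we assume that $g$ is injective on a ball of radius $R>r$. We prove that $r<\tau(f)$ if and only if the image of the closed ball of radius $r$ can be contracted to a point, by polynomial maps, inside the image of the larger ball. We obtain $\tau(f)\ge R$ for starlike and spirallike maps, and for all injective maps of degree two. Commutative results in a similar spirit are those of Docquier--Grauert \cite{DG} and Hamada \cite{Ha}.

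In Section 5, we disprove the natural conjecture that biholomorphy alone suffices. The map
$$g=(e^{Z_1}e^{Z_2}-I,\ e^{Z_1}e^{2Z_2}-I)$$
is injective on the ball of radius $\pi$, but $\tau(f)\le 5\pi/6$. There are also counterexamples of degree three, and entire counterexamples which are injective on all of $B(\cH)^n$. They are free counterparts of the non-Runge domains of Wermer \cite{We} and Wold \cite{Wo}, although our obstruction comes from the modular group. By contrast, Augat \cite{Au} proved that a globally injective free polynomial map has a polynomial inverse.

\section{Evaluations of formal power series and the model theorem}

In this section, we find the exact condition under which the model theorem holds. We begin with notation.

The symbols $\alpha,\beta$ denote words in the letters $1,\ldots,n$, and $X_\alpha$ is the corresponding product. A tuple $X=(X_1,\ldots,X_n)$ of operators from $\cK$ to $\cH$ is regarded as a row operator from $\cK^{(n)}$ to $\cH$, so that $\|X\|=\|\sum X_iX_i^*\|^{1/2}$. For single operators $A,B$ we put $AXB:=(AX_1B,\ldots,AX_nB)$. We write $[B(\cH)^n]_r$ for the open ball of radius $r$. Subspaces are closed, and algebras and representations are unital. We have
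\begin{equation}\label{hom}
\Big\|\sum_{|\alpha|=k}a_\alpha X_\alpha\Big\|\le \|X\|^k\Big(\sum_{|\alpha|=k}|a_\alpha|^2\Big)^{1/2}.
\end{equation}
Thus a series $\varphi=\sum a_\alpha Z_\alpha$, summed by degrees, defines a {\it free holomorphic function} on the ball of radius $r(\varphi)$, where $r(\varphi)^{-1}:=\limsup_k(\sum_{|\alpha|=k}|a_\alpha|^2)^{1/2k}$. For a tuple of series we take the least radius. Compositions of free holomorphic functions on balls are free holomorphic \cite{Po-aut}.

Let $S=(S_1,\ldots,S_n)$ be the left creation operators on the full Fock space $F^2$, which has orthonormal basis $\{e_\alpha\}$ and vacuum vector $1$. Let $\cA_n$ and $F_n^\infty$ be the norm closed and the $w^*$-closed algebras generated by $S$. A row contraction $X$ is {\it pure} if $\sum_{|\alpha|=k}X_\alpha X_\alpha^*\to0$ strongly. We use the following facts from \cite{Po-iso, Po-char, Po-von, Po-disc, Po-hol}.

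\begin{enumerate}
\item[(P1)] For each row contraction $X$, the map $S_i\mapsto X_i$ extends to a completely contractive homomorphism $\varphi(S)\mapsto\varphi(X)$ on $\cA_n$, and $\varphi(rX)\to\varphi(X)$ in norm as $r\to1$. Moreover, $X$ has a minimal isometric dilation, unique up to isomorphism. It has the form $\pi(S)$ for a $*$-representation $\pi$ of $C^*(S)=\overline{\rm span}\{S_\alpha S_\beta^*\}$.
\item[(P2)] The map $\varphi\mapsto\varphi(S):=\text{SOT-}\lim_{r\to1}\varphi(rS)$ is a complete isometry from the bounded free holomorphic functions on the unit ball onto $F_n^\infty$.
\item[(P3)] Up to unitary equivalence, the pure row contractions $X$ are the compressions of the tuples $S\otimes I_\cD$ to co-invariant subspaces. For such $X$ and bounded $\varphi$, the limit $\varphi(X):=\text{SOT-}\lim_{r\to1}\varphi(rX)$ is the compression of $\varphi(S)\otimes I_\cD$.
\item[(P4)] The invariant subspaces of $S\otimes I_\cD$ are the ranges of the isometries which intertwine some $S\otimes I_\cE$ with $S\otimes I_\cD$.
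\end{enumerate}

Throughout the paper, $f$ and $g$ are $n$-tuples of formal power series without constant term, inverse to each other under composition, and $r(g)>0$. Such an inverse exists exactly when the Jacobian matrix at $0$ is invertible \cite[Theorem 1.3]{Po-bi}. When $g$ is bounded on the unit ball, we identify $\HH^2(f)$ with $F^2$ by $f_\alpha\mapsto e_\alpha$. Then
$$M_f=S,\qquad M_Z=g(S),$$
and a polynomial $p$ corresponds to the vector $p(M_Z)1$. The norm closed algebra generated by $M_Z$ is denoted by $\cA(\BB_f)$.

An {\it evaluation} of $f$ is a rule which assigns a tuple $f(T)\in B(\cH)^n$ to certain tuples $T\in B(\cH)^n$, on arbitrary Hilbert spaces, subject to two conditions.
\begin{enumerate}
\item[(E1)] If $T$ is nilpotent, that is, $T_\alpha=0$ for all long words $\alpha$, then $f(T)$ is defined and is the sum of the series.
\item[(E2)] If $f(T)$ and $f(T')$ are defined and $AT=T'A$, then $Af(T)=f(T')A$.
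\end{enumerate}
The strong Abel sum used in \cite{Po-bi} is an evaluation. Given an evaluation, $\BB_f(\cH)$ is the set of all $T$ such that $X=f(T)$ is defined, $\|X\|\le1$, and $T=g(X):=\text{SOT-}\lim_{r\to1}g(rX)$. Such a $T$ is {\it pure} if $X$ is pure.

We say that {\it the model theorem holds for $f$} if, for some evaluation, the pure elements of $\BB_f$ are precisely the tuples unitarily equivalent to a compression $P_\cM(M_Z\otimes I_\cD)|_\cM$, where $\cD$ is a Hilbert space and $\cM$ is co-invariant under $M_Z\otimes I_\cD$.

\begin{theorem}\label{model}
If $g$ is bounded on the unit ball, then the following statements are equivalent.
\begin{enumerate}
\item[(i)] The model theorem holds for $f$.
\item[(ii)] For every $\cD$, the tuples $M_Z\otimes I_\cD$ and $S\otimes I_\cD$ have the same invariant subspaces.
\item[(iii)] The polynomials in $M_Z$ are $w^*$-dense in $F_n^\infty$.
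\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and put $W:=M_Z\otimes I_\cD$. Then $f(W)$ is defined. Let $Q_m$ be the projection of $F^2\otimes\cD$ onto ${\rm span}\{e_\alpha:|\alpha|\le m\}\otimes\cD$, and let $N_m$ be the compression of $S\otimes I_\cD$ to this co-invariant subspace. Both $N_m$ and $g(N_m)$ are nilpotent, and $Q_mW=g(N_m)Q_m$. By (E1) and (E2),
$$Q_mf(W)=f(g(N_m))Q_m=N_mQ_m=Q_m(S\otimes I_\cD).$$
Hence $f(W)=S\otimes I_\cD$. If $\cM$ is co-invariant under $W$ and $T:=P_\cM W|_\cM$, then $f(T)$ is defined and $P_\cM W=TP_\cM$. Therefore
\begin{equation}\label{comp}
P_\cM(S\otimes I_\cD)=f(T)P_\cM,
\end{equation}
so $\cM^\perp$ is invariant under $S\otimes I_\cD$. The other inclusion in (ii) holds because $M_{Z_i}\in F_n^\infty$.

Assume (ii), and let $\omega$ be a $w^*$-continuous functional on $B(F^2)$ which vanishes on $\cA(\BB_f)$. Write $\omega(A)=\langle(A\otimes I)\xi,\eta\rangle$ with $\xi,\eta\in F^2\otimes\ell^2$. The closure of $(\cA(\BB_f)\otimes I)\xi$ contains $\xi$, is orthogonal to $\eta$, and is invariant under $S\otimes I$ by (ii). Thus $\omega$ vanishes on $F_n^\infty$, and (iii) follows from the Hahn--Banach theorem.

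Assume (iii), and choose a net of polynomial tuples $p_\lambda$ with $p_\lambda(M_Z)\to S$ in the $w^*$-topology. Then $p_\lambda\circ g\to id$ coefficientwise. Each coefficient of $p_\lambda=(p_\lambda\circ g)\circ f$ is a fixed finite linear combination of coefficients of $p_\lambda\circ g$, so $p_\lambda\to f$ coefficientwise. It follows that
\begin{equation}\label{eval}
f(T):=\text{WOT-}\lim_\lambda p_\lambda(T),\quad\text{whenever the limit exists,}
\end{equation}
is an evaluation. By (P3), every pure element of $\BB_f$ is a compression of the required kind. Conversely, let $T$ be the compression of $M_Z\otimes I_\cD$ to a co-invariant subspace $\cM$. By (iii), $\cM$ is co-invariant under $S\otimes I_\cD$, and
$$p_\lambda(T)=P_\cM(p_\lambda(M_Z)\otimes I_\cD)|_\cM\longrightarrow X:=P_\cM(S\otimes I_\cD)|_\cM$$
weakly. So $f(T)=X$. By (P3), $X$ is pure and $g(X)=T$.
\end{proof}

The model property implies (iii), because it exhibits each $S_i$ as the strong limit of a sequence, necessarily bounded, in $\cA(\BB_f)$. The converse is false, as Proposition \ref{sharp} will show.

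\begin{corollary}\label{conseq}
Suppose that the model theorem holds for $f$.
\begin{enumerate}
\item[(i)] We have $f(g(X))=X$ for every pure row contraction $X$. In particular, $g$ is injective on the open unit ball.
\item[(ii)] The invariant subspaces of $M_Z\otimes I_\cD$ are the ranges of the isometries which intertwine some $M_Z\otimes I_\cE$ with $M_Z\otimes I_\cD$.
\item[(iii)] Let $T,T'$ be the compressions of $M_Z\otimes I_\cD$, $M_Z\otimes I_{\cD'}$ to co-invariant subspaces $\cM,\cM'$, and let $AT=T'A$. Then there is an operator $B$ with $B(M_Z\otimes I_\cD)=(M_Z\otimes I_{\cD'})B$, $B^*|_{\cM'}=A^*$, and $\|B\|=\|A\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from (P3) and \eqref{comp}. By Theorem \ref{model}, the multiples of $M_Z$ and of $S$ have the same invariant subspaces and the same intertwiners. Hence (ii) follows from (P4). In (iii) we have $Af(T)=f(T')A$ by (E2). By \eqref{comp}, the assertion reduces to the case $M_Z=S$, which is the commutant lifting theorem of \cite{Po-iso}.
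\end{proof}

\section{Dilation theory and the model radius}

In this section, we pass to tuples which need not be pure, and we show that the model theory and the dilation theory break down at the same radius.

We call $f$ {\it admissible} if $g$ is bounded on the unit ball and $\cA(\BB_f)=\cA_n$. As in \cite{Po-bi}, a {\it minimal dilation} of $T\in\BB_f(\cH)$ is a tuple $W\in\BB_f(\cK)$, $\cK\supseteq\cH$, such that $W=\pi(M_Z)$ for a $*$-representation $\pi$ of $C^*(M_Z)$, $W_i^*|_\cH=T_i^*$ for all $i$, and $\cK=\bigvee_\alpha W_\alpha\cH$.

\begin{theorem}\label{dilation}
If $f$ is admissible, then there is an evaluation for which the model theorem and the following statements hold.
\begin{enumerate}
\item[(i)] The map $g$ is a bijection of the closed unit ball of $B(\cH)^n$ onto $\BB_f(\cH)$, with inverse $f$.
\item[(ii)] A tuple $T$ is in $\BB_f(\cH)$ if and only if the map $p(M_Z)\mapsto p(T)$, defined on polynomials, is completely contractive.
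\item[(iii)] We have $C^*(M_Z)=C^*(S)=\overline{\rm span}\{M_{Z_\alpha}M_{Z_\beta}^*\}$. For each $T\in\BB_f(\cH)$ there is a unique unital completely positive map $\Psi_T:C^*(M_Z)\to B(\cH)$ with $\Psi_T(M_{Z_\alpha}M_{Z_\beta}^*)=T_\alpha T_\beta^*$.
\item[(iv)] Each $T\in\BB_f(\cH)$ has a minimal dilation, unique up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose polynomial tuples $p_k$ with $p_k(M_Z)\to S$ in norm, and use the evaluation \eqref{eval}. We saw above that the model theorem holds for it. By (P1), $p_k(g(X))\to X$ for every row contraction $X$. This proves (i).

The direct implication in (ii) follows from (i) and (P1). Conversely, if the map in (ii) is completely contractive, it extends to a completely contractive homomorphism $\theta$ on $\cA_n$. Then $X:=\theta(S)$ is a row contraction and $T=\theta(g(S))=g(X)$.

The equalities in (iii) follow from $\cA(\BB_f)=\cA_n$ and (P1), and they give the uniqueness of $\Psi_T$. Let $V=\pi(S)$ be the minimal isometric dilation of $X:=f(T)$, and set $\Psi_T:=P_\cH\pi(\cdot)|_\cH$. Since $\cH$ is co-invariant under $V$, we have $\Psi_T(\varphi(S)\psi(S)^*)=\varphi(X)\psi(X)^*$ for $\varphi(S),\psi(S)\in\cA_n$. This proves (iii).

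For any $*$-representation $\pi$, the tuples $\pi(S)$ and $\pi(M_Z)$ generate the same norm closed algebra. So $\cH$ is co-invariant and cyclic for one of them if and only if it is so for the other. In that case their compressions $X'$ and $T'$ satisfy $T'=g(X')$, and by (i) we have $T'=T$ if and only if $X'=f(T)$. Thus the minimal dilations of $T$ are exactly the tuples $g(V)$, where $V$ is a minimal isometric dilation of $f(T)$. Now (iv) follows from (P1).
\end{proof}

In \cite[Theorem 4.3]{Po-bi}, the description of $C^*(M_Z)$ as a closed span is derived from the identity $M_{Z_i}^*M_{Z_j}=\langle Z_j,Z_i\rangle I$. We have avoided this identity because it does not hold in general. For $n=1$ it would force $|g|$ to be constant on the circle, which is false for $g(z)=z+z^2/10$.

The next lemma is our main test for admissibility.

\begin{lemma}\label{lattice}
Suppose that $g_1(S),\ldots,g_n(S)\in\cA_n$. Then $f$ is admissible if and only if, for every row contraction $X$, each subspace invariant under $g(X)$ is invariant under $X$.
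\end{lemma}

\begin{proof}
If $f$ is admissible, then $X$ is a norm limit of polynomials in $g(X)$. For the converse, let $\omega$ be a bounded functional on $C^*(S)$ which vanishes on $\cA(\BB_f)$. Write $\omega=\langle\pi(\cdot)\xi,\eta\rangle$ for a $*$-representation $\pi$, and put $X:=\pi(S)$. The closure of $\pi(\cA(\BB_f))\xi$ is invariant under $g(X)$, hence under $X$. It contains $\xi$ and is orthogonal to $\eta$, so $\omega$ vanishes on $\cA_n$. The Hahn--Banach theorem gives $\cA(\BB_f)=\cA_n$.
\end{proof}

For $r>0$, the inverse of $f/r$ is $g(rZ)$. If $r<r(g)$, then the universal model of $f/r$ is $g(rS)$, and its entries lie in $\cA_n$. We define the {\it model radius} $\tau(f)$ as the supremum of those $r\in(0,r(g))$ for which the polynomials are dense in $\HH^2(f/r)$, with $\sup\emptyset:=0$. After a rescaling, Theorem \ref{landau} will show that $\tau(f)$ is always positive.

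\begin{theorem}\label{radius}
The model radius has the following properties.
\begin{enumerate}
\item[(i)] If $0<r<\tau(f)$, then $f/r$ is admissible.
\item[(ii)] If $R>\tau(f)$ and $g$ is bounded on the ball of radius $R$, then the model theorem fails for $f/R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $g$ is bounded on the ball of radius $R$ and that the polynomials are dense in $\HH^2(f/R)$. We claim that $f/r$ is admissible for $0<r<R$. Given $i$ and $\epsilon>0$, choose a polynomial $p$ with $\|p(g(RS))1-Re_i\|<\epsilon$. If $p\circ g-Z_i=\sum a_\alpha Z_\alpha$, this means that $\sum|a_\alpha|^2R^{2|\alpha|}<\epsilon^2$. By \eqref{hom},
$$\|p(g(rS))-rS_i\|\le\sum_{k\ge0}r^k\Big(\sum_{|\alpha|=k}|a_\alpha|^2\Big)^{1/2}\le\frac{\epsilon}{1-r/R}.$$
This proves the claim, and (i) follows.

If the model theorem holds for $f/R$, then the polynomials are dense in $\HH^2(f/R)$, by Theorem \ref{model}(iii). By the claim, $f/r$ is admissible for all $r<R$, and so the polynomials are dense in $\HH^2(f/r)$. Hence $\tau(f)\ge R$, which proves (ii).
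\end{proof}

In particular, if $g$ is bounded on a ball of radius $1/t>1$, then the density of the polynomials in the single space $\HH^2(tf)$ gives all the conclusions of Theorem \ref{dilation} for $f$. This contains \cite[Theorems 4.7 and 4.8]{Po-bi}, and it requires no convergence of the series $f$.

\section{The optimal lower bound for the model radius}

In this section, we find the largest domain on which the theory is guaranteed by the boundedness of $g$ alone.

We use the difference operator of free function theory \cite{KV}. Let $\varphi$ be a series, or a matrix of series. Let $X\in B(\cH)^n$ and $Y\in B(\cK)^n$ have norms less than $r(\varphi)$. The bounded linear map $D\mapsto\Delta\varphi(X,Y)[D]$ on $B(\cK,\cH)^n$ is determined by
\begin{equation}\label{tri}
\varphi\left(\begin{bmatrix}X&D\\0&Y\end{bmatrix}\right)=\begin{bmatrix}\varphi(X)&\Delta\varphi(X,Y)[D]\\0&\varphi(Y)\end{bmatrix},
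\end{equation}
which holds whenever the block tuple has norm less than $r(\varphi)$. The map $\Delta\varphi(X,X)$ is the Fr\'echet derivative of $\varphi$ at $X$. A telescoping sum on monomials gives
\begin{equation}\label{int}
\varphi(X)A-A\varphi(Y)=\Delta\varphi(X,Y)[XA-AY],\qquad A\in B(\cK,\cH).
\end{equation}

Given a subspace $\cN\subseteq\cH$, let $V:\cN\to\cH$ be the inclusion, let $P:=I-VV^*$, and put
\begin{equation}\label{YD}
Y:=V^*XV,\qquad D:=PXV=XV-VY.
\end{equation}
Thus $\cN$ is invariant under $X$ if and only if $D=0$. From \eqref{int}, and from the orthogonality of the ranges of $VY$ and $D$, we get
\begin{equation}\label{corner}
P\varphi(X)V=P\,\Delta\varphi(X,Y)[D],\qquad Y^*Y+D^*D\le\|X\|^2I_{\cN^{(n)}}.
\end{equation}

For a contraction $A$ we write $\delta(A):=(I-A^*A)^{1/2}$. The following lemma is a form of the free Schwarz--Pick inequality.

\begin{lemma}\label{pick}
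Let $\phi$ be a matrix of free holomorphic functions with $\|\phi(X)\|\le1$ on the open unit ball. If $\|X\|,\|Y\|<1$, then
$$\|\Delta\phi(X,Y)[D]\|\le\|\delta(\phi(X)^*)\|\,\|\delta(\phi(Y))\|\,\|\delta(X^*)^{-1}D\,\delta(Y)^{-1}\|.$$
\end{lemma}

\begin{proof}
If $A$ and $C$ are contractions, then $\left[\begin{smallmatrix}A&B\\0&C\end{smallmatrix}\right]$ is a contraction if and only if $B=\delta(A^*)\Gamma\delta(C)$ for a contraction $\Gamma$ \cite[Chapter IV]{FF}. Suppose that $\|\delta(X^*)^{-1}D\delta(Y)^{-1}\|<1$. This inequality persists when $X,Y,D$ are multiplied by a number slightly larger than $1$. So the block tuple in \eqref{tri} has norm less than $1$, and its image under $\phi$ is a contraction. Applying the criterion to this image gives $\|\Delta\phi(X,Y)[D]\|\le\|\delta(\phi(X)^*)\|\|\delta(\phi(Y))\|$. The lemma follows by homogeneity in $D$.
\end{proof}

\begin{theorem}\label{landau}
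Let $g$ be bounded on the unit ball, let $\|g\|_\infty:=\sup_{\|X\|<1}\|g(X)\|$, and set $\kappa:=\|g\|_\infty\|J_f(0)\|$. Then $\kappa\ge1$, and $f/r$ is admissible whenever
$$0<r\le\rho:=\kappa-\sqrt{\kappa^2-1}.$$
Consequently, the model theorem and the conclusions of Corollary \ref{conseq} and Theorem \ref{dilation} hold on $\BB_{f/r}$ for all these $r$.
\end{theorem}

\begin{proof}
Multiplying $g$ by a nonzero constant changes neither $\kappa$ nor the algebras involved, so we assume $\|g\|_\infty=1$. Write $g_j=\sum_iZ_i\phi_{ij}$, that is, $g(X)=X\phi(X)$ with $\phi=[\phi_{ij}]$. Since $t\phi_{ij}(tS)=S_i^*g_j(tS)$, we have $\|\phi(X)\|\le\|\phi(tS)\|\le1/t$ for $\|X\|<t<1$. Hence $\|\phi(X)\|\le1$ on the open unit ball.

The matrix $\phi(0)$ is the transpose of $J_g(0)$, so its least singular value is $a:=1/\kappa$. Thus $\kappa\ge1$. If $\kappa=1$, then $\phi(0)$ is unitary, the contractive function $\phi$ is constant, and $g$ is an invertible linear map. The assertion is then clear. From now on $\kappa>1$, so that $\rho<1$ and
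\begin{equation}\label{arho}
a(1+\rho^2)=2\rho,\qquad\text{or equivalently}\qquad\frac{a-\rho}{1-a\rho}=\rho.
\end{equation}

We first show that
\begin{equation}\label{below}
\phi(X)\text{ is invertible and }\|\phi(X)^{-1}\|\le1/\rho\qquad\text{for }\|X\|\le\rho.
\end{equation}
Let $\phi(0)=U|\phi(0)|$ be the polar decomposition, with $U$ unitary, and let $x\in\cH^{(n)}$ be a unit vector. The function $h(\zeta):=\langle U^*\phi(\zeta X/\rho)x,x\rangle$ is holomorphic and bounded by $1$ on the unit disc, and $h(0)\ge a$. By the classical Schwarz--Pick lemma and \eqref{arho},
$$|\langle U^*\phi(X)x,x\rangle|=|h(\rho)|\ge\frac{h(0)-\rho}{1-h(0)\rho}\ge\rho.$$
So $U^*\phi(X)$ and its adjoint are both bounded below by $\rho$, which proves \eqref{below}.

Now let $\|X\|\le\rho$ and let $\cN$ be invariant under $g(X)$. Define $Y$ and $D$ by \eqref{YD}. By Lemma \ref{lattice}, it suffices to prove that $D=0$. Suppose that $d:=\|D\|>0$. Multiplying the triangular matrices in \eqref{tri}, we find
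$$\Delta g(X,Y)[D]=D\phi(Y)+X\,\Delta\phi(X,Y)[D].$$
Since $Pg(X)V=0$ and $PD=D$, relation \eqref{corner} gives
$$D=-PX\,\Delta\phi(X,Y)[D]\,\phi(Y)^{-1}.$$
We have $\|X\|,\|Y\|\le\rho$. Hence \eqref{below} shows that $\|X\|\|\phi(Y)^{-1}\|\le1$, and that $\delta(\phi(X)^*)$ and $\delta(\phi(Y))$ have norms at most $(1-\rho^2)^{1/2}$. Also $\|\delta(X^*)^{-1}\|\le(1-\rho^2)^{-1/2}$. Lemma \ref{pick} now yields
\begin{equation}\label{d1}
d\le\|\Delta\phi(X,Y)[D]\|\le(1-\rho^2)^{1/2}\,\|D\,\delta(Y)^{-1}\|.
\end{equation}
On the other hand, the inequality in \eqref{corner} gives, for $y\in\cN^{(n)}$,
$$\|\delta(Y)y\|^2\ge(1-\rho^2)\|y\|^2+\|Dy\|^2\ge\frac{1-\rho^2+d^2}{d^2}\,\|Dy\|^2.$$
Therefore $\|D\delta(Y)^{-1}\|\le d\,(1-\rho^2+d^2)^{-1/2}$. Inserting this in \eqref{d1}, we obtain
$$d\le d\left(\frac{1-\rho^2}{1-\rho^2+d^2}\right)^{1/2}<d,$$
a contradiction.
\end{proof}

In particular, $g$ is injective on the closed operator ball of radius $\rho$, which is a free version of Landau's theorem. His extremal function also shows that Theorem \ref{landau} is optimal.

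\begin{proposition}\label{sharp}
Let $n\ge1$, $\kappa>1$, $a:=1/\kappa$, and
$$g_j:=Z_j(aI-Z_1)(I-aZ_1)^{-1},\qquad j=1,\ldots,n.$$
Then $\|g\|_\infty\|J_f(0)\|=\kappa$ and $\tau(f)=\rho=\kappa-\sqrt{\kappa^2-1}$. Moreover, the admissible tuple $f/\rho$ does not have the model property of \cite{Po-bi}.
\end{proposition}

\begin{proof}
The operator $(aI-S_1)(I-aS_1)^{-1}$ is an isometry, so $\|g\|_\infty=1$. Clearly $J_g(0)=aI$. On scalars, $g(z,0,\ldots,0)=(h(z),0,\ldots,0)$ with $h(z):=z(a-z)/(1-az)$. We have
$$h'(z)=\frac{a-2z+az^2}{(1-az)^2}.$$
By \eqref{arho}, $h$ increases from $0$ to $\rho^2$ on $[0,\rho]$, and $h'(\rho)=0$. So $g$ is not injective on any ball of radius greater than $\rho$. Theorems \ref{dilation} and \ref{radius} give $\tau(f)\le\rho$, and Theorem \ref{landau} gives equality.

The series $f_1(w,0,\ldots,0)$ is the inverse of $h$. Its radius of convergence is at most $\rho^2$, for otherwise the identity $f_1(h(z),0,\ldots,0)=z$ could be differentiated at $z=\rho$. If $f/\rho$ had the model property, the series $f(tg(\rho S))$ would converge for all $t<1$ near $1$. Compress it to the one-dimensional co-invariant subspaces given by (P3). We find that $f_1(w,0,\ldots,0)$ converges at $w=th(z)$ for all $|z|<\rho$. This is impossible, since $|h(-\rho)|=\rho(a+\rho)/(1+a\rho)>\rho^2$.
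\end{proof}

The same method applies to maps which do not extend beyond the unit ball.

\begin{proposition}
Let $g=id+Q$, and suppose that, for some $k<1$, we have $\|Q(X)-Q(X')\|\le k\|X-X'\|$ on the open unit ball of $B(\cH)^n$, for every $\cH$. Then $f$ is admissible.
\end{proposition}

\begin{proof}
The tuples $g(rS)$ converge in norm as $r\to1$, so $g_i(S)\in\cA_n$. Comparing \eqref{tri} for small $D$ and for $D=0$, we get $\|\Delta Q(X,Y)\|\le k$. By \eqref{corner}, $\|PQ(X)V\|\le k\|PXV\|$ for $\|X\|<1$, and by (P1) also for $\|X\|\le1$. If $Pg(X)V=0$, then $\|PXV\|\le k\|PXV\|$, so $PXV=0$. Now Lemma \ref{lattice} applies.
\end{proof}

\section{Free biholomorphic functions and polynomial homotopies}

In this section, we describe the model radius geometrically. By Theorems \ref{dilation} and \ref{radius}, $g$ is injective on the ball of radius $\tau(f)$. We therefore fix $0<R\le r(g)$ and assume, throughout the section, that $g$ is injective on $[B(\ell^2)^n]_R$. It is then injective on $[B(\cH)^n]_R$ for every $\cH$, as one sees by taking infinite multiples and decomposing into separable reducing subspaces. We put $\Omega_s(\cH):=g([B(\cH)^n]_s)$ for $0<s\le R$.

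Parts (i) and (ii) of the next lemma are versions of known free inverse function theorems \cite{HKM, Pa, Ma}. We include short proofs.

\begin{lemma}\label{inverse}
The following statements hold.
\begin{enumerate}
\item[(i)] The map $\Delta g(X,Y)$ is injective whenever $\|X\|,\|Y\|<R$.
\item[(ii)] The set $\Omega_R(\cH)$ is open, and $g^{-1}$ is holomorphic on it, as a map between Banach spaces.
\item[(iii)] Let $\cB\subseteq B(\cH)$ be a norm closed algebra. If $T$ is joined to $0$ by a path in $\cB^n\cap\Omega_R(\cH)$, then $g^{-1}(T)\in\cB^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta g(X,Y)[D]=0$, then, by \eqref{tri}, $g$ takes the same value at $\left[\begin{smallmatrix}X&\epsilon D\\0&Y\end{smallmatrix}\right]$ for all small $\epsilon$. Hence $D=0$, which proves (i).

Let $\|X\|<R$. Suppose that $\Delta g(X,X)[D^{(k)}]\to0$ for some tuples $D^{(k)}$ of norm one. Represent the $C^*$-algebra $\ell^\infty(B(\cH))/c_0(B(\cH))$ faithfully on a Hilbert space. The sequences $(X)_k$ and $(D^{(k)})_k$ define tuples $\hat X$ and $\hat D\ne0$ with $\|\hat X\|<R$ and $\Delta g(\hat X,\hat X)[\hat D]=0$, contrary to (i). So the derivative of $g$ is bounded below at every point of the ball. Among the operators which are bounded below, the invertible ones form an open and closed set. The derivative is invertible at $0$ and depends continuously on the point, so it is invertible everywhere. The inverse function theorem in Banach spaces gives (ii).

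Let $\cU$ be the component of $0$ in the open subset $\cB^n\cap\Omega_R(\cH)$ of $\cB^n$. The composition of $g^{-1}$ with the quotient map $B(\cH)^n\to B(\cH)^n/\cB^n$ is holomorphic on $\cU$. It vanishes near $0$, by the inverse function theorem applied to $g$ in the Banach space $\cB^n$. By the identity theorem it vanishes on $\cU$, which proves (iii).
\end{proof}

\begin{theorem}\label{geom}
If $0<r<R$, then the following statements are equivalent.
\begin{enumerate}
\item[(i)] $r<\tau(f)$.
\item[(ii)] The tuple $f/r$ is admissible.
\item[(iii)] Every tuple $T$ such that $\|p(T)\|\le\|p(g(rS))\|$ for all matrices $p$ of polynomials has the form $g(X)$ with $\|X\|\le r$.
\item[(iv)] There are $n$-tuples of polynomials $q_t$, depending polynomially on $t\in[0,1]$, such that $q_0=0$, $q_1=id$, and $q_t(g(X))\in\Omega_R(\cH)$ for all $t$, all $\cH$, and all $X\in B(\cH)^n$ with $\|X\|\le r$.
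\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are contained in Theorems \ref{radius} and \ref{dilation}.

Assume (iii). Let $\|X\|\le r$, let $\cN$ be invariant under $g(X)$, and let $V$ be the inclusion of $\cN$. By (P1), $g(X)|_\cN$ satisfies the inequalities in (iii). So it equals $g(Y)$ for some $Y$ with $\|Y\|\le r$, and $g(X)V=Vg(Y)$. By \eqref{int} and Lemma \ref{inverse}(i), $XV=VY$. Hence $\cN$ is invariant under $X$, and Lemma \ref{lattice} gives (ii).

Assume (ii) and put $M:=g(rS)$. Choose $\epsilon>0$ such that $\Omega_R(F^2)$ contains the $\epsilon$-neighborhood of the compact curve $\{g(trS):0\le t\le1\}$. Choose a Taylor polynomial $G$ of $g$ within $\epsilon/4$ of $g$ on the closed ball of radius $r$. Then choose a polynomial tuple $p$ with $p(M)$ so close to $rS$ that
$$\|G(tp(M))-g(trS)\|<\epsilon/2,\qquad 0\le t\le1.$$
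Set $q_t(Z):=G(tp(Z))+t\,(Z-G(p(Z)))$. Then $q_0=0$, $q_1=id$, and $\|q_t(M)-g(trS)\|<\epsilon$. By Lemma \ref{inverse}(iii), $q_t(M)=g(Y_t)$ for a tuple $Y_t$ with entries in $\cA_n$ and $\|Y_t\|<R$. Applying the completely contractive homomorphism $S\mapsto X/r$ to this equality, we obtain (iv).

Assume (iv). The set $\Omega_R(F^2)$ is open, and $(s,t)\mapsto q_t(g(sS))$ is norm continuous. Hence there is $s\in(r,R)$ with $q_t(g(sS))\in\Omega_R(F^2)$ for all $t\in[0,1]$. This path joins $0$ to $g(sS)$ in $\cA(\BB_{f/s})^n$. By Lemma \ref{inverse}(iii), $sS\in\cA(\BB_{f/s})^n$. So $f/s$ is admissible and $\tau(f)\ge s>r$.
\end{proof}

\begin{corollary}\label{classes}
We have $\tau(f)\ge R$ in each of the following cases.
\begin{enumerate}
\item[(i)] $n=1$.
\item[(ii)] The image $\Omega_R(\ell^2)$ is spirallike, that is, invariant under the maps $T\mapsto[T_1,\ldots,T_n]e^{-sA}$, $s\ge0$, for a scalar matrix $A$ whose eigenvalues have positive real parts. The case $A=I$ is that of a starlike image.
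\item[(iii)] The components of $g$ are polynomials of degree at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
We show that $f/r$ is admissible for every $r<R$. In case (i), $\cA_1$ is the disc algebra, and we apply Runge's theorem to $g^{-1}$ on the simply connected domain $g(\{|z|<R\})$. In case (ii), we apply Lemma \ref{inverse}(iii) to the path $g(rS)e^{-sA}$, $0\le s\le\infty$.

In case (iii), let $\|X\|\le r$ and let $\cN$ be invariant under $g(X)$. Use the notation \eqref{YD}, regard $D$ as a tuple of operators into $\cN^\perp$, and put $X':=PX|_{\cN^\perp}$. Then
$$PX_iX_jV=D_iY_j+X_i'D_j.$$
Since $g$ has degree at most two, this gives $0=Pg(X)V=\Delta g(X',Y)[D]$. By Lemma \ref{inverse}(i), $D=0$, and Lemma \ref{lattice} applies.
\end{proof}

At $r=\tau(f)$, the validity of the model theorem is decided by Theorem \ref{model}. We do not have a geometric characterization in that case. The following sufficient condition assumes no continuity of $g$ at the boundary.

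\begin{corollary}
Let $g$ be bounded and injective on the unit ball. Suppose that for each $t\in(0,1)$ there is $s<1$ with $t\,\Omega_1(\ell^2)\subseteq\Omega_s(\ell^2)$. Then the model theorem holds for $f$.
\end{corollary}

\begin{proof}
Fix $t$ and the corresponding $s$. By Corollary \ref{classes}(ii), there are polynomial tuples $p_k$ with $p_k(g(X))\to X$ uniformly for $\|X\|\le s$. As in the proof of Theorem \ref{model}, $p_k\to f$ coefficientwise. The functions $p_k(tg(X))$ converge uniformly on the open unit ball to $g^{-1}(tg(X))$, which has norm at most $1$. By (P2), $p_k(tM_Z)$ converges in norm to a row contraction $Y_t\in\cA(\BB_f)^n$ with Fourier series $f\circ(tg)$. As $t\to1$, this series tends to $id$ coefficientwise. Since the $Y_t$ are bounded, $Y_t\to S$ in the $w^*$-topology, and Theorem \ref{model} applies.
\end{proof}

\section{Free biholomorphic functions for which the model theorem fails}

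In this section, we show that $\tau(f)$ can be smaller than the radius of injectivity of $g$. In particular, the restrictions on the dimension and on the degree in Corollary \ref{classes} are optimal. By Theorem \ref{radius} and Lemma \ref{lattice}, if $\|X\|<r(g)$ and some subspace is invariant under $g(X)$ but not under $X$, then
\begin{equation}\label{test}
\tau(f)\le\|X\|.
\end{equation}

Our examples come from the action of the modular group on $\QQ\cup\{\infty\}$. On $\ell^2(\QQ\cup\{\infty\})$, with orthonormal basis $\{\xi_x\}$, define unitary operators by
$$u\xi_x:=\xi_{-1/x},\qquad v\xi_x:=\xi_{-1/(x+1)}.$$
Then $u^2=v^3=I$, and
$$uv\,\xi_x=\xi_{x+1},\qquad uv^2\xi_x=\xi_{x/(x+1)}.$$
Hence {\it the subspace $\cN:=\overline{\rm span}\{\xi_x:x\in\QQ,\ x>0\}$ is invariant under $uv$ and $uv^2$, but not under $u$.} The polynomial
$$c(z):=\frac{2\pi}{3\sqrt3}(z-z^2)$$
takes the values $0,\pm2\pi i/3$ at $1,e^{\pm2\pi i/3}$. Therefore $e^{c(v)}=v$ and $\|c(v)\|=2\pi/3$.

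\begin{theorem}\label{counter}
The following statements hold.
\begin{enumerate}
\item[(i)] For $n\ge2$, the map $g=(e^{Z_1}e^{Z_2}-I,\ e^{Z_1}e^{2Z_2}-I,\ Z_3,\ldots,Z_n)$ is injective on $[B(\cH)^n]_\pi$, and $\tau(f)\le5\pi/6$.
\item[(ii)] For some $n$, there is an $n$-tuple $g$ of polynomials of degree at most three which is injective on $[B(\cH)^n]_3$ and has $\tau(f)<3$.
\item[(iii)] For every $n\ge2$, there is $g$ with $r(g)=\infty$ which is injective on all of $B(\cH)^n$, for every $\cH$, and such that the model theorem fails for $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (iii) it suffices to treat $n=2$, since we can append the coordinates $Z_3,\ldots,Z_n$ to $g$ and zeros to the tuple $X$ in \eqref{test}.

(i) We have $\det J_g(0)=1$. If $x=e^{X_1}e^{X_2}$ and $y=e^{X_1}e^{2X_2}$, then $e^{X_2}=x^{-1}y$ and $e^{X_1}=xy^{-1}x$. When $\|X\|<\pi$, each $X_j$ is the principal logarithm of $e^{X_j}$. So $g$ is injective on the ball of radius $\pi$. Now take $X:=(\frac{i\pi}2u,\ c(v))$. Then
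$$\|X\|^2=\frac{\pi^2}4+\frac{4\pi^2}9=\Big(\frac{5\pi}6\Big)^2,\qquad g(X)=(iuv-I,\ iuv^2-I).$$
The subspace $\cN$ is invariant under $g(X)$ but not under $X$, and \eqref{test} applies.

(ii) Let $w$ be a Taylor polynomial of $e^z$ of high degree. By Hurwitz's theorem, $w$ is univalent and zero-free on $\{|z|<3\}$, and it takes the values $\pm i,1,e^{\pm2\pi i/3}$ at points as close as we wish to $\pm i\pi/2,0,\pm2\pi i/3$. As in (i), with $w^{-1}$ in place of the logarithm, the polynomial map
$$g=(w(Z_1)w(Z_2)-I,\ w(Z_1)w(Z_2)^2-I)$$
is injective on the ball of radius $3$. Since $5\pi/6<3$, the tuple $X:=(w^{-1}(iu),w^{-1}(v))$ has norm less than $3$. Again $\cN$ is invariant under $g(X)$ but not under $X$.

We now lower the degree by the device of Bass, Connell, and Wright \cite{BCW}. Suppose that $g$ has $m$ variables and degree at least four. Write one term of highest degree, occurring in $g_j$, as $\gamma Z_\alpha Z_\beta$ with $\gamma\in\CC$ and $|\alpha|,|\beta|\ge2$. For $\lambda>0$ put $A:=\lambda Z_{m+1}+Z_\alpha$, $B:=\lambda Z_{m+2}+Z_\beta$, and
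$$\tilde g:=(g_1,\ldots,g_j-\gamma AB,\ldots,g_m,A,B).$$
The chosen term has disappeared, and all new terms have lower degree. The Jacobian at $0$ is still invertible. The value of $\tilde g$ determines the values of $A$, $B$, and $g$, so $\tilde g$ is injective on the ball of radius $3$. For large $\lambda$, the tuple $\tilde X:=(X,-X_\alpha/\lambda,-X_\beta/\lambda)$ has norm less than $3$, and $\tilde g(\tilde X)=(g(X),0,0)$. After finitely many such steps the degree is at most three, and \eqref{test} gives (ii).

(iii) We follow the outline of Wold's construction \cite{Wo}: we move the obstruction into a Fatou--Bieberbach domain on which the first coordinate is invertible. Let $\cU\subset B(\cH)^2$ be the set of pairs $(x,y)$ with $x$ invertible, and let $o:=(I,0)$. Let $\cG$ be the group generated by the maps
$$E_b(x,y):=(xe^{b(y)},y),\qquad L_{\lambda,\mu,\nu}(x,y):=(x,\lambda y+\mu x+\nu I),$$
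where $b$ is a polynomial in one variable, $\lambda,\mu,\nu\in\CC$, and $\lambda\ne0$. Its elements are entire free holomorphic bijections of $B(\cH)^2$ which preserve $\cU$.

The maps $E_b$ with $b(y)=\gamma y$, and the maps $L_{\lambda,\mu,-\mu}$, fix $o$. Their Jacobians at $o$ are $\left[\begin{smallmatrix}1&\gamma\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\ \mu&\lambda\end{smallmatrix}\right]$, and these generate $GL_2(\CC)$. So some $\Phi\in\cG$ fixes $o$ and has Jacobian $2I$ there. Put $\Psi(X):=\Phi(o+X)-o$. Choose $C,\eta>0$, independent of $\cH$, such that $2C\eta\le1$ and
$$\|\Psi(X)-2X\|\le C\|X\|^2,\qquad\|\Psi(X)-\Psi(X')\|\le3\|X-X'\|$$
on the ball of radius $\eta$.

We linearize $\Psi$ by the classical method of Poincar\'e. The free holomorphic maps $G$ on this ball with $\|G(X)-X\|\le2C\|X\|^2$ form a complete metric space under the distance $\sup_{X\ne0}\|G(X)-G'(X)\|/\|X\|^2$. For such $G$ we have $\|G(X/2)\|\le\|X\|$, and hence
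$$\|\Psi(G(X/2))-X\|\le C\|X\|^2+2\|G(X/2)-X/2\|\le2C\|X\|^2.$$
Thus $G\mapsto\Psi(G(\cdot/2))$ maps this space into itself. It multiplies distances by at most $3/4$, so it has a fixed point $G$. The map $F:=o+G$ satisfies
\begin{equation}\label{poincare}
F(X)=\Phi^k(F(2^{-k}X)),\qquad k\ge1.
\end{equation}
The right side is free holomorphic on the ball of radius $2^k\eta$. So $F$ is entire, and \eqref{poincare} holds everywhere. Since its derivative at $0$ is the identity, $F$ maps a neighborhood of $0$ injectively onto a neighborhood of $o$ in $\cU$. By \eqref{poincare}, $F$ is injective on $B(\cH)^2$ and its range lies in $\cU$.

Let $b(z):=i\pi(1-z)/2$, so that $e^{b(u)}=u$. Let $\Lambda_\epsilon:=L_{\epsilon,0,0}\circ E_b\circ L_{\epsilon,1,0}\in\cG$. Then
$$\Lambda_\epsilon(u,v)=\big(ue^{b(u+\epsilon v)},\ \epsilon(u+\epsilon v)\big)\longrightarrow o\qquad\text{as }\epsilon\to0.$$
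Fix $\epsilon>0$ so small that $\Lambda_\epsilon(u,v)=F(X)$ for some $X$. The map $\Pi(x,y):=(x,xy)$ is injective on $\cU$. Hence
$$h:=\Pi\circ E_c\circ\Lambda_\epsilon^{-1}\circ F$$
is entire and injective on $B(\cH)^2$, for every $\cH$, and its Jacobian at $0$ is invertible by the chain rule. The tuple $h(X)=\Pi(uv,v)=(uv,uv^2)$ leaves $\cN$ invariant. The tuple $X$ does not, because $(u,v)=\Lambda_\epsilon^{-1}(F(X))$ is a norm limit of polynomials in $X$.

Finally, choose $s>\|X\|$ and put $g(Z):=h(sZ)-h(0)$. By \eqref{test}, $\tau(f)\le\|X\|/s<1$. Theorem \ref{radius}(ii) shows that the model theorem fails for $f$.
\end{proof}

In these examples the universal model has too many co-invariant subspaces. If we keep only those of Beurling type, we obtain a form of the model theorem which is valid for every map that is biholomorphic beyond the closed unit ball.

\begin{proposition}
Let $g$ be injective on a ball of radius greater than $1$. A tuple $T$ has the form $g(X)$ for a pure row contraction $X$ if and only if it is unitarily equivalent to the compression of some $M_Z\otimes I_\cD$ to $\ker\Theta^*$, where $\Theta$ is a bounded operator with $\Theta(M_Z\otimes I_\cE)=(M_Z\otimes I_\cD)\Theta$.
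\end{proposition}

\begin{proof}
By \eqref{int} and Lemma \ref{inverse}(i), these operators $\Theta$ are exactly the intertwiners of $S\otimes I_\cE$ and $S\otimes I_\cD$. By (P4), the spaces $\ker\Theta^*$ are then exactly the co-invariant subspaces of $S\otimes I_\cD$. The assertion follows from (P3).
\end{proof}

\end{document}
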